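# Commuting affine Cartan matrices: classification and McKay correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galashin and Pylyavskyy classified the bipartite recurrent quivers with additive labelings. These are the commuting pairs of symmetric affine Cartan matrices that are bipartite and share no edges. We remove the symmetry assumption and give the complete list, both in affine ⊠ affine and in affine ⊠ finite type. We then prove that every commuting pair of affine generalized Cartan matrices, with no further assumption, comes by folding from the projective representations of a finite subgroup of $SU(2)\times SU(2)$.

## Introduction

A bipartite exchange matrix is *recurrent* if mutating at all vertices of either parity negates it. Such a matrix defines a $T$-system. It amounts to two commuting generalized Cartan matrices whose diagrams have no common edge and together form a bipartite graph.

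For quivers, that is, for symmetric Cartan matrices, three classifications are known. Stembridge [St] listed the pairs in which both matrices have finite type, and these are the Zamolodchikov periodic quivers [GP1]. Galashin and Pylyavskyy listed the affine ⊠ finite pairs [GP2] and the affine ⊠ affine pairs [GP3]. The last list has 40 infinite families and 13 exceptional members, and every recurrent quiver outside the three lists has nonzero algebraic entropy [GP3]. Chin [Ch] removed the symmetry assumption in the finite ⊠ finite case, and showed that her pairs come from Stembridge's by folding and transposition. To our knowledge, the two cases involving affine type have remained open.

We settle both. From [St, GP3] we take the idea of recording the interaction of the components of one matrix in a second Cartan matrix. From [GP3] we also take the toric, path and pseudo twist constructions, and the comparison of multisets of Perron–Frobenius values. The lists in [GP2, GP3] are not used, so they are reproved along the way.

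We also explain the list. McKay [McK] obtained the simply-laced affine diagrams from finite subgroups of $SU(2)$, and Slodowy [Sl] extended this to the other types. Two-colored McKay graphs of subgroups of $SU(2)\times SU(2)$ appear in Xiong [X], and McKay quivers of projective representations in [FHHP]. We prove the converse statement: up to folding, such graphs account for all commuting pairs of affine type.

## 1. Main results

**Definition 1.1.** A *Cartan pair* consists of commuting generalized Cartan matrices $2-\Gamma$ and $2-\Delta$ such that the graph of $\Gamma+\Delta$ is connected. The edges of $\Gamma$ are *red* and those of $\Delta$ are *blue*. The pair is *affine ⊠ affine* if all red and blue components are affine. It is *affine ⊠ finite* if the red components are affine and the blue ones finite. It is *recurrent* if the graph of $\Gamma+\Delta$ is bipartite and no edge has both colors.

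The exchange matrix of a recurrent pair with parity function $\epsilon$ has entries $(-1)^{\epsilon_u}(\Gamma_{uv}-\Delta_{uv})$. We work with symmetrized matrices.

**Definition 1.2.** A *diagram* is a symmetric matrix with nonnegative entries whose squares are integers, viewed as a weighted graph. A *bigraph* $G=(\Gamma,\Delta)$ is a commuting pair of diagrams with connected union that admits an *integral form*. This is a positive rational function $d$ on the vertices for which all $\Gamma_{uv}\sqrt{d_v/d_u}$ and $\Delta_{uv}\sqrt{d_v/d_u}$ are integers.

The bigraph is affine ⊠ affine if both spectral radii are $2$, and affine ⊠ finite if they are $2$ and less than $2$. Its *dual* is $G^*=(\Delta,\Gamma)$. An *ADE bigraph* is a recurrent bigraph with integer weights.

By Lemma 2.1, a Cartan pair of either type is the same as a loopless bigraph with an integral form up to scaling. The integral forms can be read off from the bigraph. One chooses $d_v/d_u=p^{\pm1}$ on each edge of weight $\sqrt p$ for $p=1,2,3$, and $d_v/d_u\in\{1,4^{\pm1}\}$ on each edge of weight $2$, with product $1$ around every cycle.

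**Theorem 1.3.** *The recurrent affine ⊠ affine and affine ⊠ finite bigraphs are exactly those listed in Theorem 5.1.*

Let $\Omega$ be a group of automorphisms of $G$. The *folding* $G/\Omega$ has the orbits as vertices. The red weight between $O$ and $O'$ is $(|O||O'|)^{-1/2}\sum_{u\in O,v\in O'}\Gamma_{uv}$, and likewise for blue. Folding is restriction to invariant vectors, so it preserves commutation and spectral radii.

**Theorem 1.4.** *Every bigraph in Theorem 1.3 is a folding of an ADE bigraph.*

Let $H\subset SU(2)\times SU(2)$ be a finite group, with its two-dimensional representations $V_1,V_2$, and let $\omega\in H^2(H,\mathbb C^\times)$. The *McKay bigraph* of $(H,\omega)$ has the irreducible $\omega$-projective representations as vertices, and

$$\Gamma_{UW}=\dim\operatorname{Hom}(W,V_1\otimes U),\qquad \Delta_{UW}=\dim\operatorname{Hom}(W,V_2\otimes U).$$

These matrices are symmetric and commute. Their union is connected because $V_1\oplus V_2$ is faithful. The dimensions form an eigenvector of both with eigenvalue $2$.

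**Theorem 1.5.** *Every affine ⊠ affine ADE bigraph is a McKay bigraph.*

The last theorem assumes neither symmetry, nor bipartiteness, nor disjointness of edges.

**Theorem 1.6.** *Let $\Gamma,\Delta$ be nonnegative integer matrices with zero diagonal. They define an affine ⊠ affine Cartan pair if and only if they are conjugate, by one positive diagonal matrix, to a McKay bigraph folded twice. For a recurrent pair, one folding suffices.*

Proposition 7.2 also parametrizes the non-recurrent pairs by automorphism groups of order at most $4$ of the bigraphs in our list. We do not tabulate these groups.

## 2. Preliminaries

### 2.1. Symmetrization

Since $\Gamma$ and $\Delta$ commute with the irreducible matrix $\Gamma+\Delta$, they share a positive eigenvector $r$, the *Perron vector*. In particular, all components of one color have the same spectral radius.

**Lemma 2.1.** *Every Cartan pair of either type arises from a loopless bigraph and an integral form, and conversely.*

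*Proof.* Let $\ell$ and $r$ be the common left and right Perron vectors. Each component is symmetrizable [Kac, Ch. 4], and a symmetrizer multiplied by $r$ is a positive left eigenvector. Hence $d=\ell/r$ symmetrizes both matrices. Its ratios along edges are rational, so it rescales to an integral form of the symmetrized pair. The converse holds because the type of a component is determined by its spectral radius. ∎

### 2.2. Affine diagrams

A connected loopless diagram of spectral radius $2$ is called *affine*. The affine diagrams are:

- the cycles $\hat A_{n-1}$, where $\hat A_1$ is an edge of weight $2$;
- $\hat E_6,\hat E_7,\hat E_8$;
- the paths $\hat F_4$ and $\hat G_2$, with weights $1,1,\sqrt2,1$ and $1,\sqrt3$;
- the diagrams $L_n^{ab}$ with $a,b\in\{1,2\}$, defined next.

The diagram $L_n^{ab}$ has $a$ vertices at position $0$, $b$ vertices at position $n$, and one *interior* vertex at each position in between. An extreme position holds either a *single* vertex or a *fork* of two. Vertices at consecutive positions are joined, and each single endpoint contributes a factor $\sqrt2$ to the weight. For $n\ge2$ we have $L_n^{11}=\hat C_n$, $L_n^{12}=\hat B_{n+1}$ and $L_n^{22}=\hat D_{n+2}$. For $n=1$ we get $\hat A_1$, $\hat C_2$ and $\hat A_3$.

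Every affine diagram $\Lambda$ satisfies

$$\Lambda_{uv}\in (r_u/r_v)\,\mathbb Q. \tag{2.1}$$

For a cycle, let $\phi_x$ ($x\in\mathbb Z$) be the basis vector at position $x$. For $L_n^{ab}$ with $n\geq 2$, let $\phi_x$ be the basis vector at an interior position, $\sqrt2\,e$ at a single vertex $e$, and $e+e'$ at a fork $\{e,e'\}$. Extend this by $\phi_{-x}=\phi_x=\phi_{x+2n}$. In both cases

$$\Lambda\phi_x=\phi_{x-1}+\phi_{x+1}. \tag{2.2}$$

The *fork differences* $e-e'$ lie in $\ker\Lambda$, and together with the $\phi_x$ they span the whole space.

### 2.3. Profiles

The *profile* of a parity class of a bipartite diagram is the multiset of the values $r_v^2$ on it, up to scaling. Put $c_1=(2)$ and $c_2=(1,1)$, and write exponents for multiplicities:

$$\mathsf u_m=(1^m),\qquad \mathsf y_m^{ab}=(4^{m-1},c_a,c_b),\qquad \mathsf z_n^a=(4^{(n-1)/2},c_a).$$

| Diagram | Profiles |
|---|---|
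| $\hat A_{2m-1}$ | $\mathsf u_m,\ \mathsf u_m$ |
| $L_{2m}^{ab}$ | $\mathsf u_m,\ \mathsf y_m^{ab}$ |
| $L_n^{ab}$, $n\ge3$ odd | $\mathsf z_n^a,\ \mathsf z_n^b$ |
| $\hat G_2$ | $\mathsf u_1,\ (3,1)$ |
| $\hat F_4$ | $\mathsf z_3^1,\ (9,2,1)$ |
| $\hat E_6$ | $\mathsf u_3,\ (9,1,1,1)$ |
| $\hat E_7$ | $\mathsf z_3^2,\ (9,9,4,1,1)$ |
| $\hat E_8$ | $(9,4,1,1),\ (25,16,9,9,1)$ |

Apart from $\mathsf y^{ab}_m=\mathsf y^{ba}_m$, the only coincidences are

$$\mathsf y_1^{11}=\mathsf u_2,\qquad \mathsf y_1^{22}=\mathsf u_4,\qquad \mathsf y_1^{12}=\mathsf y_2^{11}=:\mathsf w.$$

A bipartite affine diagram is determined by its two profiles. Those with a one-vertex class are the five *stars* $\hat A_1,\hat C_2,\hat B_3,\hat D_4,\hat G_2$.

### 2.4. Subgroups of $SU(2)$

Write $Z_n$, $BD_{4n}$, $2T$, $2O$, $2I$ for the cyclic, binary dihedral and binary polyhedral groups. Subscripts denote orders, and $BD_4=Z_4$. Their McKay graphs $\Lambda_F$ are $\hat A_{n-1}$, $L_n^{22}$, $\hat E_6$, $\hat E_7$, $\hat E_8$ [McK]. All these groups have trivial Schur multiplier. For a subgroup $F_0\subset F$ of index $k$, the restriction matrix intertwines the two McKay graphs and has norm $\sqrt k$.

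## 3. The general structure of bigraphs

In this section $G$ is a recurrent bigraph of one of our two types.

### 3.1. The shape

For red components $X$ and $Y$, the block $\Delta_{XY}$ satisfies $X\Delta_{XY}=\Delta_{XY}Y$. So this block and its transpose send Perron vectors to multiples of Perron vectors. The *shape* $S(G)$ is the matrix of operator norms $\|\Delta_{XY}\|$.

**Lemma 3.1.** *The shape has the same spectral radius as $\Delta$. It is one of the following:*

1. *a loopless finite or affine diagram;*
2. *one vertex with a loop of weight $2$;*
3. *a path with a loop of weight $1$ at one end. The other end carries nothing, a second such loop, two extra leaves, or an extra edge of weight $\sqrt2$.*

*Proof.* The norms $\|r|_X\|$ form a positive eigenvector of $S(G)$. Pass to an integral form and let $\delta_X$ be the primitive integer Perron vector of $X$. Then $\Delta_{XY}\delta_Y=a_{XY}\delta_X$ with integers $a_{XY}\ge0$, and $(a_{XY})$ is diagonally conjugate to $S(G)$. Thus $2-(a_{XY})$ is a weak generalized Cartan matrix of finite or affine type. These are listed in [GP3, §2.3], and the statement is that list, symmetrized. ∎

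### 3.2. Self bindings

**Lemma 3.2.** *Suppose $\Delta_{XX}\neq0$. Then $X=\hat A_{2m-1}$, and $\Delta_{XX}$ is one of the following:*

- *the antipodal map, with $m\geq3$ odd;*
- *the sum of the rotations by $p$ and $-p$, with $p$ odd and $3\le p\le m$.*

*Proof.* Take a blue edge inside $X$ whose endpoints have the least red distance $p$. This distance is odd and at least $3$. Let $u_0,\dots,u_p$ be a red geodesic between the endpoints.

Since $(\Gamma\Delta)_{u_1u_p}>0$, the vertex $u_1$ has a blue neighbor $u_{p+1}$ that is red-adjacent to $u_p$. By minimality, $u_1,\dots,u_{p+1}$ is again a geodesic. Repeating this gives an infinite non-backtracking walk. So $X$ is a cycle, and all pairs $\{x,x+p\}$ are blue edges. The row sums of $\Delta_{XX}$ all equal its norm, which is $1$ or $2$. The claim follows. ∎

### 3.3. Double bindings

A *binding* $(X,Y,D)$ consists of two affine diagrams and a nonzero blue block $D$ with $XD=DY$, such that the union is bipartite. Every component of the graph of $D$ has spectral radius $\|D\|$. In particular, a binding of norm $1$ is an isomorphism.

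Let $\alpha$ be a parity-preserving automorphism of a connected diagram $X$ with $\alpha^2=1$, and put $M=X/\alpha$. We call $X$ a *double of $M$ along $J$*, where $J\subset M$ is the set of two-element orbits. Let $\Pi_X\colon\mathbb R^M\to\mathbb R^X$ be the isometric embedding onto the invariant vectors.

**Lemma 3.3.** *The bindings of norm $\sqrt2$ are the triples $(X,Y,\sqrt2\,\Pi_X\Pi_Y^T)$, where $X$ and $Y$ are doubles of the same $M$ along disjoint sets $J$ and $J'$. This remains true for connected bipartite diagrams that are not affine.*

*Proof.* Each component of $D$ is $A_3$ or $B_2$. Hence $DD^T=1+\alpha$ and $D^TD=1+\beta$, where $\alpha$ and $\beta$ exchange the two leaves of each $A_3$ lying on the respective side. These permutations commute with $X$ and $Y$. Both orbit sets are the set of components of $D$, and $D=\sqrt2\,\Pi_X\Pi_Y^T$. The relation $XD=DY$ now says $X/\alpha=Y/\beta$. The converse is clear. ∎

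**Lemma 3.4.** *A bipartite affine diagram $M$ has a double along $J\ne\varnothing$ exactly in the following cases, and the double is unique up to isomorphism over $M$.*

| $M$ | $J$ | Double |
|---|---|---|
| $\hat A_{2n-1}$ | everything | $\hat A_{4n-1}$ |
| $\hat A_1$ | one vertex | $\hat C_2$ |
| $\hat C_n$ | one extreme vertex; both | $\hat B_{n+1}$; $\hat D_{n+2}$ |
| $\hat C_n$ | the interior; the interior and one extreme vertex | $\hat A_{2n-1}$; $\hat C_{2n}$ |
| $\hat B_{n+1}$ | the single vertex; the rest | $\hat D_{n+2}$; $\hat D_{2n+2}$ |
| $\hat F_4$ | the two vertices on one side of the heavy edge; the other three | $\hat E_6$; $\hat E_7$ |

*Proof.* An edge leaving $J$ has weight $\sqrt2$ times a weight of the double, so its weight is $\sqrt2$ or $2$. Over $J$, the double is an ordinary two-sheeted cover, where $\hat A_1$ counts as a cycle of length two. If $J=M$, connectedness forces $M$ to be a cycle. Otherwise $J$ is a forest and the cover is trivial. The table lists all sets $J$ satisfying these conditions. ∎

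An *end* of $\Lambda$ is a pair $(\alpha,J')$, where $\alpha$ is as above and $\Lambda/\alpha$ has a double along $J'\subset\operatorname{Fix}\alpha$. We allow $\alpha=1$ and $J'=\varnothing$. By the two lemmas, ends correspond bijectively to bindings $(\Lambda,Y,D)$ of norm $\sqrt2$, taken up to isomorphisms that are the identity on $\Lambda$.

**Lemma 3.5.** *Up to isomorphism and exchange of $X$ and $Y$, the bindings of norm $\sqrt3$ are the bindings $(\Lambda,\Lambda,\sqrt3\cdot\mathrm{Id})$, together with exactly one binding for each of the following pairs $(X,Y)$:*

- *$(\hat A_{6n-1},\hat A_{2n-1})$ and $(L_{3n}^{ab},L_n^{ab})$, for $n\ge1$;*
- *$(\hat E_7,\hat D_6)$;*
- *$X\in\{\hat G_2,\hat F_4,\hat E_6\}$ and $Y\in\{\hat G_2,\hat B_3,\hat D_4\}$, not both equal to $\hat G_2$.*

*Proof.* Each component $K$ of $D$ is $A_5$ or a *claw* $D_4$, $B_3$, $G_2$. A claw has a center and leaves, with weight vector $x=(1,1,1)$, $(1,\sqrt2)$ or $(\sqrt3)$. In $G_2$ either vertex may serve as the center.

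The red block $R$ between components $K$ and $K'$ intertwines them and respects the sides $X$ and $Y$. The norms $w=\|R\|$ form a connected bipartite matrix $M$ of spectral radius $2$. By (2.1), the number

$$w\,\|r|_{K'}\|/\|r|_K\|=\sum_{v\in K'}\Gamma_{uv}r_v/r_u\qquad(u\in K)$$

is rational. The same holds with $K$ and $K'$ exchanged. So the algebraic integer $w^2$ is an integer, and $M$ is an affine diagram.

Call $R$ *parallel* if it is $w$ times an isomorphism; this always holds for $w=1$. Suppose all blocks are parallel. Since $X$ and $Y$ are connected, the monodromy is transitive on each side of $K$. So either $K=G_2$, or $M$ is a cycle and $K=D_4$ with monodromy a $3$-cycle. This gives $\sqrt3\cdot \mathrm{Id}$ and $(\hat A_{6n-1},\hat A_{2n-1})$. Assume from now on that some block is not parallel.

*Case $M=\hat A_1$.* The parity classes of $X$ and $Y$ are the sides of $K$ and $K'$. The sides of $G_2,D_4,B_3,A_5$ have profiles

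$$(\mathsf u_1,\mathsf u_1),\quad(\mathsf u_1,\mathsf u_3),\quad(\mathsf u_1,\mathsf z_3^1),\quad(\mathsf u_2,\mathsf z_3^2).$$

The table in §2.3 leaves only $(\hat A_5,\hat A_1)$ and $(L_3^{ab},L_1^{ab})$. In each case $D$ is unique up to automorphisms of $X$ and $Y$.

*Case $M=\hat G_2$.* The block of norm $\sqrt3$ is the non-parallel one. There are four possibilities.

- It joins two claws other than $G_2$, with centers on the same side. By (2.1), its entries between leaves lie in $\sqrt3\,x_ix'_j\mathbb Q$. Hence all its nonzero entries equal $\sqrt3$ and it is parallel, a contradiction.
- It joins two claws with centers on opposite sides. The Perron vectors then determine $R$: each center is joined to the leaves of the other claw, with the weights of that claw. This gives the last item of the lemma.
- It joins $A_5$, with vertices $a_1,\dots,a_5$, to a claw. The intertwining relation determines $R$ from its row $y$ at $a_1$. If $y$ is supported on the center, the rows at $a_1,a_3,a_5$ are $y,2y,y$, so $w^2\ge6$. Otherwise the rows at $a_2,a_4$ each have the single entry $\langle x,y\rangle$, so $w^2=2\langle x,y\rangle^2$ is even. Both are impossible.
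- It joins two copies of $A_5$. Again $R$ is determined by $y$, and $w=y_1+2y_3+y_5$ or $w=\sqrt3(y_2+y_4)$. Since $R$ is not parallel, it is the adjacency matrix of $A_5$ up to a flip. This gives $(\hat E_7,\hat D_6)$.

*Remaining case: all $w\le\sqrt2$.* Apply Lemma 3.3 to the non-parallel blocks. Let $\ell$ be the leaf of weight $1$ in $B_3$. The only nontrivial doubles among our four diagrams are two doubles of $B_3$. They are $A_5$, along the center and $\ell$, and $D_4$, along the other leaf.

So $M$ is a tree and every $K$ is $A_5$, $B_3$ or $D_4$. The vertices lying over the leaves of $B_3$ are all on one side, say $X$. In $A_5$ and $B_3$, the set of vertices over $\ell$ is canonical. In $D_4$, each adjacent non-parallel block selects one leaf as the vertex over $\ell$.

If the selections agree along $M$, the vertices over $\ell$ disconnect $X$. Hence $M=\hat C_n$, its interior vertices are copies of $D_4$, and its two extreme vertices are copies of $A_5$ or $B_3$ that select different leaves. This configuration is unique and gives $(L_{3n}^{ab},L_n^{ab})$, with a fork for each $A_5$.

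All the blocks found intertwine, so all the listed bindings exist. ∎

## 4. Many bigraphs

Throughout, $\Lambda$ is a bipartite affine diagram.

**Tensor products.** We put $\Lambda\otimes S=(\Lambda\otimes1,\,1\otimes S)$.

**Toric bigraphs.** For $\eta\in\operatorname{Aut}\Lambda$, the bigraph $\mathcal T(\Lambda,\eta,n)$ is the quotient of $\Lambda\times\mathbb Z$ by $(v,i+n)\sim(\eta v,i)$. Its layers are red copies of $\Lambda$, and blue edges join $(v,i)$ to $(v,i+1)$.

**Extended bindings.** Let $S$ be one of $B_n,F_4,G_2,\hat B_n,\hat F_4,\hat G_2$. Removing its unique heavy edge leaves two trees $S'$ and $S''$. Take a binding whose norm is the weight of that edge. Then $S[X,Y,D]$ is $X\otimes S'$ and $Y\otimes S''$, joined by $D$ over the heavy edge.

**Path bigraphs.** Take $\Lambda\otimes A_k$ with $k\ge1$, and attach a *cap* to the first and to the last copy of $\Lambda$. A cap is one of the following:

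- the binding given by an end of $\Lambda$;
- a *fork cap*, consisting of two more copies of $\Lambda$, each attached by the identity;
- a *loop*, the antipodal self binding of $\Lambda=\hat A_{4m+1}$ with $m\ge1$;
- empty.

**Pseudo twists.** Let $X=L_n^{ab}$ and $Y=L_n^{cd}$, with vectors $\phi_x$ and $\psi_y$ as in §2.2. The bigraph $X\rtimes_pY$ is the binding in which $D$ kills the fork differences and

$$D\psi_y=\phi_{p+y}+\phi_{p-y}. \tag{4.1}$$

**Squares.** A recurrent bigraph is a *square* if $S(G)=S(G^*)=\hat A_1$. Neither shape has a loop. So the two red and two blue components intersect in four *parts* $P_1,\dots,P_4$, which are the parity classes of those components.

We number the parts so that the blocks $Q_{12},Q_{34}$ are red and $Q_{23},Q_{41}$ are blue. Commutation means

$$Q_{12}Q_{23}=Q_{14}Q_{43},\qquad Q_{21}Q_{14}=Q_{23}Q_{34}. \tag{4.2}$$

The common Perron vector gives each part the same profile in its red and in its blue component.

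## 5. The classification

**Theorem 5.1.** *Let $G$ be a recurrent affine ⊠ affine or affine ⊠ finite bigraph. If $S(G)=\hat A_1$ and $G$ is not a square, replace $G$ by $G^*$. Then $G$ lies in exactly one of the families below. Members of one family are isomorphic only as indicated.*

**#1.** $\Lambda\otimes S$, where $S$ is a finite or affine tree with all weights $1$.

**#2.** $\mathcal T(\Lambda,\eta,n)$ with $n\ge3$, where $\eta$ preserves parity if and only if $n$ is even. Here $\eta$ is taken up to conjugation and inversion. Also $\mathcal T(\hat A_{2m-1},x\mapsto x+p,1)$ with $p$ odd and $3\le p\le m$.

**#3.** $S[X,Y,D]$, with a binding from Lemmas 3.3–3.5 taken up to isomorphism. For $S=B_2,F_4,G_2$, the sides $X$ and $Y$ may be exchanged.

**#4.** Path bigraphs of two kinds, with the unordered pair of caps taken up to $\operatorname{Aut}\Lambda$:

- (a) both caps are ends;
- (b) one cap is a loop and the other is arbitrary, with $k\ge2$ if both are loops.

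**#5.** $\mathcal T(\hat A_{2m-1},x\mapsto x+2p,2)$ with $1\le p\le m/2$ coprime to $m$.

**#6.** $L_n^{ab}\rtimes_pL_n^{cd}$ with $1\le p<n/2$ coprime to $n$. Here $(a,b,c,d)\sim(b,a,d,c)\sim(c,d,a,b)$.

**#7.** The 15 squares in which $P_1$ and $P_3$ are single vertices. They correspond to unordered pairs of stars $Q_{12}=Q_{32}$ and $Q_{14}=Q_{34}$.

**#8.** Seventeen exceptional squares and their duals. Four of the seventeen are not self-dual. Written as (red components | blue components), they are

$$(\hat A_1,\hat A_3\mid\hat C_2,\hat C_2),\quad(\hat A_1,\hat A_7\mid\hat D_4,\hat D_4),\quad(\hat A_1,\hat C_4\mid\hat C_2,\hat B_3),\quad(\hat C_2,\hat C_4\mid\hat A_3,\hat B_3).$$

The other thirteen are self-dual. Two have components $(\hat E_8,\hat E_8)$, and there is one for each of

$$(\hat C_2,\hat A_3),\ (\hat C_2,\hat D_6),\ (\hat A_3,\hat D_6),\ (\hat E_6,\hat E_6),\ (\hat E_6,\hat A_5),\ (\hat E_7,\hat E_7),$$

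$$(\hat E_7,\hat D_5),\ (\hat E_7,\hat B_4),\ (\hat F_4,\hat F_4),\ (\hat F_4,\hat C_3),\ (\hat F_4,\hat B_4).$$

The affine ⊠ finite members are #1 and #3 with $S$ finite, and #4(b) with an empty cap. The five exceptional double bindings of [GP3] are $(\hat A_1,\hat D_4)$ in #7, and $(\hat A_3,\hat D_6)$, $(\hat E_6,\hat A_5)$, $(\hat E_7,\hat D_5)$ and one $(\hat E_8,\hat E_8)$ in #8.

## 6. Proof of the classification

The listed pairs commute because their blue blocks intertwine the red components; for squares this is checked below. Their blue spectral radius is that of their shape. They admit integral forms by §7. It remains to prove that the list is complete and has no repetitions.

### 6.1. Shapes other than $\hat A_1$

Edges of weight $1$ in $S(G)$ are isomorphisms. Use them to identify red components along a spanning tree. By Lemmas 3.1 and 3.2, the remaining data are as follows.

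| Shape | Remaining data | Family |
|---|---|---|
| tree with all weights $1$ | none | #1 |
| cycle | the monodromy | #2 |
| loop of weight $2$ | the integer $p$ | #2 |
| tree with one heavy edge | one binding | #3 |
| $\hat C_n$ | two ends of the middle diagram | #4(a) |
| shape with a loop of weight $1$ | the other cap | #4(b) |

An isomorphism of bigraphs induces an isomorphism of shapes and respects these identifications. This gives the stated equivalences. From now on $G$ is a square.

### 6.2. Squares with a one-vertex part

Let $|P_1|=1$. Both sides of the first relation in (4.2) are then the same multiple of $r|_{P_3}^T$. Both sides of the second act in the same way on Perron vectors, and the left side has rank one. So (4.2) holds if and only if $Q_{23}Q_{34}$ has rank one.

If two opposite parts are single vertices, we get #7. Assume this is not so.

Suppose $|P_2|=1$; the case $|P_4|=1$ is dual. The rank condition is automatic. Each of $P_3$ and $P_4$ has profile $\mathsf u_2$, $\mathsf u_4$, $\mathsf w$ or $(3,1)$. By §2.3, $Q_{34}$ is $\hat A_3$, $\hat A_7$ or $\hat C_4$. These are the first three squares of #8.

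Now let $P_1$ be the only one-vertex part. Then $P_2$ and $P_4$ have profiles among $\mathsf u_2,\mathsf u_4,\mathsf w$.

*One of them is $\mathsf u_4$.* Then both are, $P_3$ has profile $\mathsf u_4$ or $\mathsf y_4^{ab}$, and $Q_{23}Q_{34}$ must be the all-ones matrix. Consider the vertices of $P_3$ with the largest value of $r$; there are four or three of them. Join two when they have a common neighbor in $P_2$. This gives a $4$-cycle or a spanning path on three vertices, and $P_4$ gives another. Two such graphs always share an edge. That produces an entry $2$, a contradiction.

*$P_3$ has profile $\mathsf u_2$.* Each of $Q_{23},Q_{34}$ is $\hat A_3$, of rank one, or $\hat C_4$, of rank two. The product has rank one unless both are $\hat C_4$. We get $(\hat C_2,\hat A_3)$, and $(\hat C_2,\hat C_4\mid\hat A_3,\hat B_3)$ with its dual.

*Otherwise,* $P_2$ and $P_4$ have profile $\mathsf u_2$, and $P_3$ has profile $\mathsf y_2^{ab}$. All entries of $Q_{23}Q_{34}$ must equal $2$. A single extreme vertex would give an entry at least $3$, so $a=b=2$. Each red fork must then meet each blue fork once. This is $(\hat C_2,\hat D_6)$.

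### 6.3. Squares involving $\hat E_6$, $\hat F_4$ or $\hat E_7$

Number the parts so that $P_2$ has profile $(9,1,1,1)$, $(9,2,1)$ or $(9,9,4,1,1)$. Put $a=Q_{12}$, $a'=Q_{32}$, $c=Q_{14}$, $c'=Q_{34}$. Then $a$ and $a'$ have the same type, and (4.2) reads

$$aa'^T=cc'^T,\qquad a^Tc=a'^Tc'.$$

The leaves lying in $P_2$ are matched with $P_1$ by $a$ and with $P_3$ by $a'$. Identify $P_1$ with $P_3$ accordingly. The rows of the second relation at these leaves give $c'=c$.

For $\hat E_6$ and $\hat F_4$ we have $a'=a$, so the only condition is $cc^T=aa^T$.

- For $\hat E_6$, the matrix $aa^T$ has $2$ on the diagonal and $1$ elsewhere. This allows $c=\hat E_6$ and $c=\hat A_5$, and excludes $L_6^{ab}$.
- For $\hat F_4$, we have $aa^T=\begin{pmatrix}2&\sqrt2\\ \sqrt2&3\end{pmatrix}$. All three candidates $c=\hat F_4,\hat C_3,\hat B_4$ satisfy the condition.

For $\hat E_7$, write $P_1=\{v,o,v'\}$, where $o$ is the branch vertex. The candidates for $c$ are $\hat E_7$, $\hat D_5$ and $\hat B_4$. In the last two, the rows $v$ and $v'$ are equal.

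- If $a'=a$, then $cc^T$ has rank three, so $c=\hat E_7$.
- Otherwise $a'$ is $a$ with the two columns of profile value $9$ exchanged. The second relation then says that the rows $v,v'$ of $c$ are equal. The matrix $aa'^T$ has entry $3$ at $(o,o)$ and $1$ elsewhere, and it equals $cc^T$ for both $\hat D_5$ and $\hat B_4$.

### 6.4. Squares involving $\hat E_8$

All four components are $\hat E_8$. Name its vertices by their Perron values: the path is $1,2,3,4,5,6,4',2'$, and $3'$ is attached to $6$. Let $a$ be its block with rows $1,3,5,4',3'$ and columns $2,4,6,2'$. Put $s=(3\;3')$ and $t=(2\;2')$.

We may label the parts so that $Q_{12}=a$, $Q_{32}=at^i$, $Q_{14}=s^ja$ and $Q_{34}=s^kat^l$, with exponents $0$ or $1$. Then (4.2) becomes

$$at^ia^T=s^j\,at^la^T\,s^k,\qquad a^Ts^ja=t^i\,a^Ts^ka\,t^l.$$

The entry $(1,1)$ of the first relation gives $i=l$. The entry $(6,6)$ of the second gives $j=k$. The diagonal of $aa^T$ is not $s$-invariant, and that of $a^Ta$ is not $t$-invariant. Hence $i=j$.

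The choice $i=j=0$ works; it is the twist of [St]. The choice $i=j=1$ also works. In $ata^T$, the rows $3$ and $3'$ both have diagonal entry $1$ and entries $(0,1,1)$ in columns $1,5,4'$. In $a^Tsa$, the rows $2$ and $2'$ both have diagonal entry $1$ and entries $(0,1)$ in columns $4,6$.

### 6.5. The remaining squares

By §2.3, there are two options. Either all four components are of the form $L_n^{ab}$ for one odd $n\ge3$, or each is $\hat A_{2m-1}$ or $L_{2m}^{ab}$ for one $m\ge2$. Let $X,Y$ be the red components and $D=\Delta_{XY}$.

*Both are cycles.* Then all four components are cycles, and $D$ is a $0/1$ matrix with row sums $2$. The eigenspaces of a cycle are distinct irreducible representations of its dihedral group. So the commutant of the cycle is spanned by its rotations and reflections.

After relabeling, $D_{xy}=f(x-y)+g(x+y)$ for $x\equiv y \pmod 2$. The pair $(x-y,x+y)$ runs over all pairs of even residues modulo $2m$. Since $D$ takes only two values, $f$ or $g$ is constant. Up to isomorphism, $D$ is therefore the identity plus a rotation by $2p$, and $DD^T$ determines $\pm p$ modulo $m$. There are two blue components exactly when $\gcd(p,m)=1$. This is #5.

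*$Y$ is not a cycle.* The extreme vertices are those where $r$ is not maximal, so they are the same in both colors. Each of them has one blue neighbor, which is not extreme. Hence $D\psi_0=\phi_p+\phi_{p'}$, where $p,p'$ are non-extreme vertices of $X$.

If $p\ne p'$, then $\phi_p-\phi_{p'}$ is the image of a fork difference. It lies in $\ker X$, which forces $X=\hat A_3$. If $p=p'$, then (2.2) and $\psi_{-1}=\psi_1$ give (4.1) by induction on $y$. The same alternatives hold at the other extreme of $Y$.

Suppose $X$ is a cycle of length $2m$. Then (4.1) would give $D\psi_m=2\phi_{p+m}$, a blue edge of weight $2$, which is impossible. So $X=\hat A_3$, $Y=\hat D_6$, and each red fork meets each blue fork once. This is the square $(\hat A_3,\hat D_6)$. It satisfies (4.2), because all four products have rank one.

Otherwise $G=X\rtimes_pY$ with $0<p<n$. The positions of $Y$ that are joined to position $0$ by blue paths are the multiples of $2p$ modulo $2n$, up to sign. So $G$ is a square exactly when $\gcd(p,n)=1$. Flipping one of $X,Y$ replaces $p$ by $n-p$. Exchanging $X$ and $Y$, or swapping a fork, preserves $p$. This is #6 with its stated equivalences. ∎

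## 7. Foldings

A folding of an ADE bigraph has the integral form $d_O=|O|$. So the proof of Theorem 1.4 also completes §6.

Write each $\Lambda$ as $\tilde\Lambda/\rho$, where $\tilde\Lambda$ has integer weights. Let $\sigma_0,\sigma_n$ be the swaps of the two forks of $\hat D_{n+2}$. Take $\rho=1$ if $\Lambda$ has integer weights, and otherwise

$$\hat C_n=\hat A_{2n-1}/(x\mapsto-x),\quad \hat B_{n+1}=\hat D_{n+2}/\sigma_n,\quad \hat F_4=\hat E_6/Z_2,\quad \hat G_2=\hat D_4/Z_3.$$

**Lemma 7.1.** *Every end $(\alpha,J')$ of $\Lambda$ is a folding of a cap of $\tilde\Lambda$ with integer weights, by a group that acts on $\tilde\Lambda$ as $\langle\rho\rangle$.*

*Proof.* For a parity-preserving involution $\gamma\ne1$ of $\tilde\Lambda$, let $C(\gamma)$ be the end $(\gamma,\operatorname{Fix}\gamma)$. It has integer weights. Exchanging its two outer sheets over one component of $\operatorname{Fix}\gamma$ is an automorphism that is trivial on $\tilde\Lambda$. Call it a *swap*. The fork cap also has a swap. We go through Lemma 3.4.

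*Case $\rho=1$.* If $\alpha\ne1$, then $J'$ is a union of components of $\operatorname{Fix}\alpha$, and we fold $C(\alpha)$ by the swaps over the other components. The end $(1,\varnothing)$ is the folded fork cap. The end $(1,\Lambda)$ of a cycle already has integer weights. The end $(1,\{v\})$ of $\hat A_1$ is a folding of $(1,\hat A_1)$.

*Case $\rho\ne1$, $\alpha=1$.*

- For $J'=\varnothing$, fold the fork cap by $\rho$ and the swap.
- If $J'$ is the complement of $\operatorname{Fix}\rho$, fold the fork cap by the product of $\rho$ and the swap.
- If $\varnothing\neq J'\subset\operatorname{Fix}\rho$, fold $C(\rho)$ by suitable swaps and by $\rho$, acting trivially on the outer component.
- The last possibility is $\Lambda=\hat C_n$, with $J'$ the complement of an extreme vertex. Fold the end $(1,\tilde\Lambda)$ by one of the two lifts of $\rho$.

*Case $\rho\ne1$, $\alpha\ne1$.* There are two possibilities.

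Let $\alpha$ be the flip of $\hat C_{2n}$, and take $\gamma(x)=2n-x$. Then $\rho$ extends to an involution of $C(\gamma)$. Folding by it gives $J'=\{n\}$, and adding the swaps gives $J'=\varnothing$.

Let $\alpha=\sigma_0$ on $\hat B_{n+1}$. Folding $C(\sigma_0\sigma_n)$ by $\rho$, acting trivially on the outer component, gives $J'=\{1,\dots,n-1\}$. On $C(\sigma_0)$, let $\rho$ act on both sheets and let $\beta$ be the swap. The groups $\langle\rho\rangle$, $\langle\rho\beta\rangle$ and $\langle\rho,\beta\rangle$ give $J'=\{1,\dots,n\}$, $\{n\}$ and $\varnothing$ respectively. ∎

*Proof of Theorem 1.4.* Folding commutes with duality, so it suffices to treat #1–#8.

For #1, fold $\tilde\Lambda\otimes S$ by $\rho$. For #2, lift $\eta$ to an automorphism of $\tilde\Lambda$ that commutes with $\rho$: the flip of $\hat C_n$ lifts to $x\mapsto x+n$, and $\sigma_0$ lifts to itself. For #4, unfold the caps by Lemma 7.1 and take the fiber product of the two groups over $\langle\rho\rangle$. Here $\rho=1$ whenever a cap is a loop.

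For #3, it suffices to unfold the binding, and then tensor its two sides with $S'$ and $S''$. Norm $\sqrt2$ is Lemma 7.1. In norm $\sqrt3$:

- $\sqrt3\cdot\mathrm{Id}$ is $\tilde\Lambda\otimes D_4$, folded by $\rho$ and a $3$-cycle.
- $(L_{3n}^{ab},L_n^{ab})$ is $(L_{3n}^{22},L_n^{22})$, folded by flips of its blue components $A_5$.
- The last item of Lemma 3.5 consists of foldings of $(\hat E_6,\hat D_4)$ by subgroups of $S_3\times S_3$.

The other bindings, and family #5, have integer weights. Family #6 comes from $L_n^{22}\rtimes_pL_n^{22}$ by swapping forks. Family #7 comes from its member $(\hat D_4,\hat D_4)$ by subgroups of $S_4\times S_4$. In #8, naming squares by their red components:

- $(\hat A_1,\hat A_3)$ and $(\hat A_1,\hat C_4)$ are $(\hat A_1,\hat A_7)$ folded by the half-turn and by a reflection.
- $(\hat C_2,\hat A_3)$ is #5 with $m=2$, folded by exchanging the two vertices of one part.
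- $(\hat C_2,\hat D_6)$ is $(\hat A_3,\hat D_6)$ folded by exchanging the two vertices opposite the five-vertex part.
- $(\hat C_2,\hat C_4)$ is $(\hat A_3,\hat D_6)$ folded by exchanging the two vertices of a part adjacent to the five-vertex part, together with the leaves attached to them.
- $(\hat F_4,\hat F_4)$ and $(\hat F_4,\hat C_3)$ are $(\hat E_6,\hat E_6)$ and $(\hat E_6,\hat A_5)$ folded by a transposition.
- $(\hat E_7,\hat B_4)$ and $(\hat F_4,\hat B_4)$ are $(\hat E_7,\hat D_5)$ folded by the fork swap in $P_4$ and by the flip of $\hat E_7$, respectively. ∎

We now drop recurrence. A *bigrading* is a map from the vertices to $Z_2^2$ that changes by $(1,0)$ along red edges and by $(0,1)$ along blue edges. It exists exactly for recurrent bigraphs with bipartite shape, and it is unique up to translation. Automorphisms therefore act on it through translations.

**Proposition 7.2.** *Affine ⊠ affine bigraphs, with loops allowed, correspond bijectively up to isomorphism to pairs $(\tilde G,\Omega)$. Here $\tilde G$ is a bigraded affine ⊠ affine bigraph, and $\Omega\subset\operatorname{Aut}\tilde G$ injects into $Z_2^2$. The correspondence is $G=\tilde G/\Omega$.*

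*Proof.* Given $G$, lift its edges to $G\times Z_2^2$ according to the rule above. Let $\tilde G$ be a component and $\Omega$ its stabilizer in $Z_2^2$. All components are translates of one another, and $\tilde G/\Omega=G$.

Conversely, sending a vertex to its orbit and its degree identifies $\tilde G$ with a component of $(\tilde G/\Omega)\times Z_2^2$. It remains to find an integral form of the quotient. By (2.1), we may scale $r$ so that all $r_v^2$ are integers. Let $d_v$ be the squarefree part of $r_v^2$. Then $\Gamma_{uv}\sqrt{d_v/d_u}$ is rational, and its square has valuation at least $-1$ at every prime. So it is an integer, and likewise for $\Delta$. Thus $d$ is an $\Omega$-invariant integral form, and it descends. ∎

## 8. McKay bigraphs

### 8.1. Extensions

We use Clifford theory for normal subgroups of finite index [Is, Ch. 6 and 11].

**Lemma 8.1.** *Let $\mathcal G$ be a compact group, and let $V_1,V_2\colon\mathcal G\to SU(2)$ have finite images. Tensoring with $V_1$ and $V_2$ defines a red and blue graph on $\operatorname{Irr}\mathcal G$. Each of its components is a McKay bigraph.*

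*Proof.* Let $N=\ker(V_1,V_2)$. Take $\theta\in\operatorname{Irr}N$, with stabilizer $\mathcal G_\theta$. The irreducibles lying over $\theta$ correspond to the irreducible $\omega$-projective representations of $H=\mathcal G_\theta/N$, for some $\omega$. This correspondence commutes with tensoring by $V_1$ and $V_2$. ∎

For a finite group $F\subset SU(2)$, put $\underline F=F\times U(1)$. An *$A$-extension* of $F$ is a compact group $\mathcal K\triangleright\underline F$ with finite quotient $A$ and with $U(1)$ central, together with a map $V\colon\mathcal K\to SU(2)$. We require $V$ to have finite image and to extend the projection $\underline F\to F$.

A representation is *genuine* if each $z\in U(1)$ acts as the scalar $z$. The genuine irreducibles of $\underline F$ are the vertices of $\Lambda_F$, so $A$ acts on $\Lambda_F$.

**Lemma 8.2.** *Let $\mathcal K$ and $\mathcal K'$ be $A$-extensions of $F$ and $F'$. Assume that $\Lambda_{F'}$ is a simple graph, that $A$ reverses none of its edges, and that its vertex stabilizers $A_v$ have trivial Schur multiplier. Let $\mathcal K_v$ and $\mathcal K_e$ be the preimages in $\mathcal K$ of the vertex and edge stabilizers.*

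*Then there is a disjoint union of McKay bigraphs whose vertices are the genuine irreducibles of the groups $\mathcal K_v$, with one $v$ from each orbit. Its red edges are given by tensoring with $V$. Each orbit of edges $e=vw$ contributes the blue block*

$$\operatorname{Ind}_{\mathcal K_e}^{\mathcal K_w}\big(\lambda_e\otimes\operatorname{Res}^{\mathcal K_v}_{\mathcal K_e}(\cdot)\big)$$

*and its transpose, where $\lambda_e$ is a character of $A_e$.*

*Proof.* Apply Lemma 8.1 to $\mathcal G=\mathcal K\times_A\mathcal K'$, with $V_1=V$ and $V_2=V'$. The representation $\theta_v$ of $\underline{F}'$ at $v$ extends to a representation $\tilde\theta_v$ of $\mathcal K'_v$, because the multiplier of $A_v$ is trivial. The irreducibles of $\mathcal G$ over the orbit of $v$ are induced from $U\otimes\tilde\theta_v$, with $U\in\operatorname{Irr}\mathcal K_v$. This gives the red edges.

On $\underline F'$, the representation $V'\otimes\theta_v$ is the multiplicity-free sum of the neighbors of $v$. Hence $V'\otimes\tilde\theta_v$ is the sum of the representations $\operatorname{Ind}(\lambda_e\otimes\tilde\theta_w)$, over the $A_v$-orbits of edges at $v$. The projection formula gives the blue blocks. ∎

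For $F\ni-1$, we define a finite group $F^+\triangleright F$ as follows:

- $F^+=BD_{8m}$ for $F=Z_{2m}$, and for $F=BD_{4m}$ with $m\ge3$;
- $F^+=2O$ for $F=BD_8$, $2T$ or $2O$;
- $F^+=2I$ for $F=2I$.

The characters of $F$ act transitively on the one-dimensional vertices of $\Lambda_F$. The group $F^+$ induces all automorphisms that fix the trivial vertex. So every automorphism of $\Lambda_F$ is induced by an automorphism of $\underline F$ of the form

$$(g,z)\mapsto(xgx^{-1},\chi(g)z),\qquad x\in F^+,\ \chi\in\operatorname{Hom}(F,U(1)). \tag{8.1}$$

We can therefore *transport* an extension along any automorphism of $\Lambda_F$. To do so, compose the embedding of $\underline F$ with (8.1), and conjugate $V$ by $x^{-1}$.

**Lemma 8.3.** *Let $\mathcal K_1,\mathcal K_2$ be $Z_2$-extensions of $F$ with $V(\mathcal K_i)\subset F^+$. Choose $s_i\in\mathcal K_i\setminus\underline F$, and put $t=s_1s_2^{-1}$ in the amalgam $\mathcal K_1*_{\underline F}\mathcal K_2$. Suppose that $t^\ell$ centralizes $\underline F$ and that $V(t^\ell)=1$; this holds for all sufficiently divisible $\ell$.*

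*Then there is an extension of $F$ by the dihedral group of order $2\ell$ in which the two generating reflections give $\mathcal K_1$ and $\mathcal K_2$.*

*Proof.* The hypothesis holds for divisible $\ell$ because $F^+$ is finite, and only finitely many automorphisms of $\underline F$ fix $U(1)$ pointwise.

We have $s_1t^\ell s_1^{-1}=ct^{-\ell}$ with $c\in\underline F$. Since $V(c)=1$, the element $c$ lies in $U(1)$. The element $t_0=c^{-1/2}t^\ell$ commutes with $\underline F$ and with $t$, and it is inverted by $s_1$. So $\langle t_0\rangle$ is normal. It lies in $\ker V$ and meets $\underline F$ trivially. Take the quotient by it. ∎

**Lemma 8.4.** *Each of $F'=BD_8,2T,2O$ has an $\operatorname{Aut}(\Lambda_{F'})$-extension inducing the natural action.*

*Proof.* Let $W$ be the representation at the branch vertex. Let $\mathcal K'$ be the group of pairs $(x,u)\in2O\times U(W)$ such that, for some character $\chi$,

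$$uW(g)u^{-1}=\chi(g)W(xgx^{-1})\qquad\text{for all }g\in F'.$$

Put $V'(x,u)=x$, and embed $\underline F'$ by $(g,z)\mapsto(g,zW(g))$. Every automorphism fixes $W$. So every pair $(x,\chi)$ occurs, with $u$ unique up to a scalar. By (8.1), $\mathcal K'/\underline F'$ maps onto $\operatorname{Aut}\Lambda_{F'}$. Both groups have order $24$, $6$ or $2$ respectively. ∎

### 8.2. Proof of Theorem 1.5

McKay bigraphs are closed under duality, so we go through Theorem 5.1.

By Lemmas 3.3–3.5, a binding of norm $\sqrt2$ or $\sqrt3$ with integer weights is determined by the types of its two sides. Comparing types shows that these bindings are the restriction matrices for the following inclusions:

$$Z_{2n}\subset Z_{4n},\quad Z_{2n}\subset BD_{4n},\quad BD_{4n}\subset BD_{8n},\quad 2T\subset2O;$$

$$Z_{2n}\subset Z_{6n},\quad BD_{4n}\subset BD_{12n},\quad BD_8\subset2T,\quad BD_{16}\subset2O.$$

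Write $\Lambda=\Lambda_F$.

*Tensor products (#1).* Take $H=F\times F'$.

*Toric bigraphs (#2, #5).* Lift $\eta$ by (8.1). Choose $\ell\geq3$ divisible by the orders of the lift and of $x$. Put $\mathcal K=\underline F\rtimes Z_\ell$, where $V$ sends the generator to $x$.

Put $\mathcal K'=\underline{Z_{n\ell}}\rtimes Z_\ell$, where the generator has trivial $V'$ and rotates the cycle by $n$ steps through a character. This action is free, so Lemma 8.2 gives $\mathcal T(\Lambda,\eta^{\pm1},n)$.

*Two caps (#4(a), and #3 with $S=\hat B_n$).* Each cap is the restriction from some $Z_2$-extension of $F$, up to transport:

- For a fork cap, take $\underline F\times Z_2$.
- For the binding of an inclusion $F\subset F_1$, take $\underline{F_1}$, with $F_1\subset F^+$.
- For the binding of an inclusion $\ker\chi\subset F$, take $\underline F\rtimes Z_2$, acting by (8.1) with $x=1$. Restriction to $\underline F$ is then a binding with integer weights and with involution $\chi\otimes(\cdot)$. Such a binding is determined by its involution, since $J'$ must be the whole fixed set.

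Lemma 8.3 gives an extension $\mathcal K$ of $F$ by a dihedral group of order $2\ell$.

Let $n=k+1$, where $k$ is the number of middle copies of $\Lambda$. Put $F'=Z_{2n\ell}$, with faithful character $\chi_0$. Take $\mathcal K_1'=\underline{BD_{4n\ell}}$, and let $\mathcal K_2'$ be its transport by $\chi_0^n$. Choose $s_1,s_2$ with the same image under $V'$. Then $V'(t)=1$, and $t$ acts through the character $\chi_0^{\pm2n}$, which has order $\ell$. So Lemma 8.3 applies with the same $\ell$.

The dihedral group acts on the cycle $\Lambda_{F'}$ by the reflections in two vertices at distance $n$. The path between them is a fundamental domain, and only its endpoints have nontrivial stabilizers. Lemma 8.2 gives the required bigraph.

*Shapes $\hat F_4$ and $\hat G_2$ (#3).* Let the binding come from an inclusion $F_0\subset F_1$. For index $2$, let $F_1$ permute two arms of $\hat E_6$ or of $\hat E_7$ as it permutes $F_1/F_0$. For index $3$, do the same with three arms of $\hat D_4$ or of $\hat E_6$.

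Pull back the extension of Lemma 8.4 to $A=F_1$. Let $\mathcal K=F_1\times U(1)$, viewed as an $A$-extension of the trivial group. The stabilizers are $F_1$ and the conjugates of $F_0$. In Lemma 8.2, each $\lambda_e$ only composes a block with an automorphism of its outer component. So we obtain the extended binding, and the two choices of tree give its two orientations.

*Loops (#4(b)).* Let $\Lambda=\hat A_{2a-1}$ with $a\ge3$ odd. Suppose the other cap is a loop, a fork cap or the end $(1,\Lambda)$. Then the blue components correspond to the antipodal pairs of $\Lambda$. So $S(G^*)$ is a cycle of length $a$, and $G^*$ is toric.

The only other cap with integer weights is the binding with $\hat D_{a+2}$. Put $b=2k+1$. On $\mathbb Z/2a\times\mathbb Z/2b$, the maps

$$s_1(x,y)=(-x,-y),\qquad s_2(x,y)=(x+a,\,b-y)$$

generate $Z_2^2=BD_8/\{\pm1\}$. Let $N$ be the group of functions $(x,y)\mapsto zg^xh^y$ with $z\in U(1)$ and $g^{2a}=h^{2b}=1$. The function $\nu=(-1)^{x+y}$ is invariant. Put

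$$\mathcal G=(N\rtimes BD_8)/\langle(\nu,-1)\rangle.$$

On $N$, let $V_1=\operatorname{diag}(g,g^{-1})$ and $V_2=\operatorname{diag}(h,h^{-1})$. On $BD_8$, let both be faithful, with $s_2$ diagonal in $V_1$ and $s_1s_2$ diagonal in $V_2$. The other nontrivial classes are then antidiagonal, so $V_1$ and $V_2$ are well defined on $\mathcal G$.

The genuine characters of $N$ are the points $(x,y)$. Only $s_1$ has fixed points. So the genuine irreducibles of $\mathcal G$ are the orbits, with each orbit of a fixed point counted twice. Row $y=0$ gives $\hat D_{a+2}$, and rows $1,\dots,k$ give copies of $\Lambda$. The identity $(x,k+1)=s_2(x+a,k)$ gives the antipodal loop. Now apply Lemma 8.1.

*The other squares (#6–#8).* First take $H=F\times Z_2$, with $V_1=V$ and $V_2=V'\otimes\operatorname{sgn}$.

- The choice $V'=V$ gives the twists of $\hat A_1,\hat D_4,\hat E_6,\hat E_7,\hat E_8$.
- For $F=2I$, the Galois conjugate $V'$ gives a square in which a red leaf with Perron value $1$ is blue-adjacent to a red leaf. This is the second $\hat E_8$ square.
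- For #6, flip $Y$ if necessary to make $p$ odd. Take $F=BD_{4n}$, and let $V'$ be induced from the $p$-th power of a faithful character of $Z_{2n}$. Tensoring with $V'$ is (4.1).

Five squares with integer weights remain. Let $F_0\subset F_1$ be one of the inclusions

$$Z_2\subset BD_8,\quad Z_2\subset Z_8,\quad Z_4\subset BD_{16}\ \text{(not normal)},\quad Z_6\subset2T,\quad BD_{12}\subset2O.$$

Let $F_1$ permute the four leaves of $\hat D_4$ as it permutes $F_1/F_0$. As above, Lemmas 8.2 and 8.4 show that the restriction binding is a McKay bigraph.

In each case $F_1$ acts on $F_1/F_0$ with kernel $\{\pm1\}$. So there are exactly two blue components, distinguished by the action of $-1$, and the binding is a square. Its red components are respectively

$$(\hat D_4,\hat A_1),\quad(\hat A_7,\hat A_1),\quad(\hat D_6,\hat A_3),\quad(\hat E_6,\hat A_5),\quad(\hat E_7,\hat D_5).$$

By Theorem 5.1, these are the five remaining squares. ∎

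### 8.3. Proof of Theorem 1.6

Symmetrize the Cartan pair by Lemma 2.1. By Proposition 7.2, the result is a folding of a recurrent bigraph; this step is unnecessary if the pair is already recurrent. By Theorems 1.4 and 1.5, the recurrent bigraph is a folding of a McKay bigraph.

Conversely, folding and diagonal conjugation preserve commutation, connectedness, the symmetry of the zero pattern, and the existence of a common positive eigenvector with eigenvalue $2$. For nonnegative integer matrices with zero diagonal, these properties define an affine ⊠ affine Cartan pair. ∎

## 9. Open problems

Our proof of Theorem 1.5 goes through the classification, and a construction of $(H,\omega)$ directly from the bigraph would be of interest. We also do not know whether every commuting $k$-tuple of affine Cartan matrices with $k\ge3$ comes by folding from a finite subgroup of $SU(2)^k$.
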